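# A short proof of the Frączek–Ulcigrai dichotomy for extensions of area-preserving flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frączek and Ulcigrai proved that over a locally Hamiltonian flow of hyperbolic periodic type, the real extensions defined by a codimension-$g$ space of observables are either ergodic or reducible. We give a short, self-contained proof. Renormalization acts on observables by an operator $L$ that preserves their values at the saddles, so the return integrals of $Lf-f$ have no logarithmic singularities. A telescoping sum then replaces the cancellation estimates for singular Birkhoff sums. The proof also lowers the required regularity from $C^{2+\epsilon}$ to $C^{1+\epsilon}$.

## 1. Introduction

Let $S$ be a closed connected surface of genus $g\ge2$ with a smooth area form $\omega$. Let $\eta$ be a smooth closed Morse 1-form, and let $\phi_t$ be the flow of the vector field $X$ given by $i_X\omega=\eta$. As in [FU12], we assume there are no saddle connections. Then the set $\Sigma$ of fixed points consists of saddles, and every half-orbit that does not converge to a saddle is dense [Ma].

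The flow is of *hyperbolic periodic type* if some diffeomorphism $\Psi$ of $S$ preserves the orbit foliation, multiplies its transverse measure $|\eta|$ by a constant $\rho<1$, and has no eigenvalue of modulus one on $H_1(S;\mathbb R)$. Pseudo-Anosov maps that are smooth only off $\Sigma$ are also allowed; see the remark at the end.

For $f:S\to\mathbb R$, the extension
$$\Phi^f_t(p,y)=\Big(\phi_tp,\ y+\int_0^tf(\phi_sp)\,ds\Big)$$
preserves $\omega\times\mathrm{Leb}$ on $S\times\mathbb R$. It is *reducible* if a map $(p,y)\mapsto(p,y+G(p))$, with $G$ continuous on $S$, conjugates it to $\Phi^0$.

**Theorem.** *Let $\phi_t$ be of hyperbolic periodic type and let $r>1$. There is a closed $\phi_t$-invariant subspace $K\subset C^r(S)$ of codimension $g$ such that, for $f\in K$:*

1. *if $f$ vanishes on $\Sigma$, then $\Phi^f$ is reducible;*
2. *otherwise $\Phi^f$ is ergodic.*

*Moreover, $K$ has a $g$-dimensional complement consisting of smooth functions that vanish near $\Sigma$.*

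### Previous work

For $r=2+\epsilon$ this is the main theorem of Frączek and Ulcigrai [FU12, Theorem 1.1]. Their proof follows the logarithmic singularities through Rauzy–Veech induction and controls them by Ulcigrai's cancellation estimates [Ul]. It extends the correction operator of Marmi, Moussa and Yoccoz [MMY] to singular cocycles. It then finds essential values using rigidity sets, second derivatives and oscillatory integrals.

The same authors extended this scheme to almost every minimal flow with nondegenerate saddles [FU24]. Berk, Frączek and Trujillo [BFT] applied the resulting criterion to degenerate saddles. Further ergodicity results, for antisymmetric cocycles over symmetric interval exchanges, appear in [BTU] and [BFT]. I know of no earlier proof of part 2 that avoids the scheme above.

Part 1 belongs to the theory of the cohomological equation [Fo, MMY, CF]. For interval exchanges, data of class $C^r$ with $r>1$ are treated in [MY]. Transfer operator methods for linear pseudo-Anosov maps appear in [FGL].

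### What is new

Apart from the lower regularity, the contribution is the proof. It rests on two simplifications.

* **Only nonsingular cocycles need to be corrected.** The function $Lf-f$ vanishes on $\Sigma$. For $f\in K$, its renormalized return integrals decay exponentially. By telescoping, those of $f$ *converge uniformly*, although they may be unbounded.
* **Ergodicity comes from the intermediate value theorem.** The limit cocycle tends to infinity at a saddle where $f\neq0$, so suitable sums of it take all large values. A density point argument carries these values to typical points.

None of the results above is used. Beyond minimality, we need only textbook facts. The argument relies on exact self-similarity and does not recover the almost-everywhere theorem of [FU24].

Several ideas are borrowed. The series in Proposition 6 is the correction method of [MMY], and Section 5 follows Gottschalk and Hedlund [GH]. Density points are used for piecewise linear cocycles in [CF]. Formula (7) is the usual description of a self-similar system by the tail relation of an expanding map; see for instance [Tu].

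**Conventions.** It suffices to treat $r=1+\alpha$ with $0<\alpha<1$. Indeed, the complement consists of smooth functions, so for larger $r$ we can intersect $K$ with $C^r(S)$. Write $\|f\|$ for the $C^{1+\alpha}$ norm, and put
$$\mathcal C_0=\{f\in C^{1+\alpha}(S):f|_\Sigma=0\}.$$
The constants $C,c>0$ and $\lambda\in(0,1)$ may change from line to line. They depend on $f$ only in Sections 5 and 6.

## 2. The self-similar section

### The section

Replacing $\Psi$ by a power, assume that it preserves orientation, fixes each saddle and each separatrix, and satisfies $\Psi^*\eta=\rho\eta$.

Take a point $o$ on an incoming separatrix. After composing $\Psi$ with some $\phi_t$, we have $\Psi(o)=o$. In a flow box $(x,t)$ centred at $o$, with $\eta=dx$, we then have $\Psi(x,0)=(\rho x,\tau(x))$ with $\tau(0)=0$. Composing with a small slide along the orbits, supported in the box, makes $\tau$ vanish near $0$. These changes affect neither $\Psi^*\eta$ nor the action on homology.

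Choose a transversal $[0,b]\times\{0\}$ on which $\tau=0$ and which the forward orbit of $o$ never meets again. Shorten it so that it ends at the last point where some other incoming separatrix meets its interior. Scale $\eta$ and $\omega$ by a common constant so that it has length one. We obtain an open transversal $I=(0,1)$ such that

* $\Psi(x)=\rho x$ on $I$;
* the points $0$ and $1$ lie on different incoming separatrices, and their forward orbits miss $I$.

Only finitely many points of $I$ never return to $I$, namely the last intersections of the incoming separatrices. They cut $I$ into open intervals $J_i=(x_{i-1},x_i)$, $1\le i\le d$. For $x\in J_i$, let $\gamma_x$ be the orbit arc from $x$ to its first return $Tx\in I$.

An orbit arc ending in $I$ cannot pass through any of $x_0,\dots,x_d$ before its end. So in a continuous family of arcs from $I$ to $I$, the number of crossings with $I$ is constant. The crossing points move by translations, because the flow preserves $\eta$. In particular, $T$ is a translation on each $J_i$. When iterating maps of $I$, we discard the countably many points that lie on separatrices.

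The interiors of the arcs $\gamma_x$, $x\in J_i$, fill an open disc, which we call a *strip*. The complement of the strips is a finite graph made of $\bar I$, $\Sigma$ and arcs of separatrices. The strips are therefore the faces of a cell decomposition of $S$.

The $i$-th strip is bounded by $J_i$, $TJ_i$ and two *sides*, the limits of $\gamma_x$ at the ends of $J_i$. A side is either an orbit arc ending at $0$ or $1$, or an incoming separatrix arc followed by an outgoing one at the same saddle.

Put
$$\hat f(x)=\int_{\gamma_x}f\,dt.$$
The flow $\Phi^f$ is a special flow over the map $(x,y)\mapsto(Tx,y+\hat f(x))$ of $I\times\mathbb R$. It is ergodic if and only if this map is ergodic for Lebesgue measure.

### An expanding map

The arc $\Psi\gamma_x$ is the first-return arc of $\rho x$ to $\rho I$. For $x\in J_i$, it meets $I$ before its end at the points $T^j(\rho x)$, $0\le j<q_i$. The intervals $T^j(\rho J_i)$ partition $I$ up to a finite set, and each lies in one of $J_1,\dots,J_d$. Define
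$$E\big(T^j(\rho x)\big)=x\qquad(x\in J_i,\ 0\le j<q_i).$$
Thus $E$ is a piecewise affine Markov map of slope $1/\rho$, and $\rho E(x)$ is the last visit of the orbit of $x$ to $\rho I$, at or before $x$.

An *$m$-cell* is the image of some $J_i$ under an inverse branch of $E^m$. The $m$-cells form nested partitions of $I$, up to finite sets, into intervals with lengths in $[c\rho^m,\rho^m]$. Let $Q_m(x)$ be the $m$-cell containing $x$.

Orbits starting just to the right of $0$ follow the orbit of $0$ to a saddle, and then follow a dense outgoing separatrix. So, for small $\sigma$, every orbit from $(0,\sigma)$ crosses every $J_j$ before returning to $(0,\sigma)$. Passing to a further power of $\Psi$, we may therefore assume:
$$\text{for all }i,j,\text{ some 1-cell in }J_j\text{ is mapped by }E\text{ onto }J_i.\tag{1}$$

Define
$$R\psi(x)=\sum_{Ex'=x}\psi(x'),\qquad P=\rho R.$$
Then $P$ is the transfer operator of $E$. It preserves integrals and does not increase $L^1$ norms. Also $(R\psi)'=P\psi'$, where derivatives are taken on each $J_i$ separately. The function $P^k1$ is positive, is constant on each $J_i$ and has integral one. Hence
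$$\int_I\psi\circ E^k=\int_I\psi\,P^k1\le C\int_I\psi\qquad(\psi\ge0,\ k\ge0).\tag{2}$$

### Renormalizing observables

Define a smooth function $\mu>0$ by $\Psi^*\omega=\rho\mu\,\omega$, and put
$$Lf=\mu\cdot(f\circ\Psi).$$
This is a bounded operator on $C^{1+\alpha}(S)$.

**Lemma 1.** *For every orbit arc $\gamma$, we have $\int_\gamma Lf\,dt=\int_{\Psi\gamma}f\,dt$. In particular, $\widehat{Lf}=R\hat f$. Moreover, $Lf-f\in\mathcal C_0$.*

*Proof.* The equations for $\Psi^*\eta$ and $\Psi^*\omega$ give $D\Psi(X)=\mu\cdot(X\circ\Psi)$. The first claim is thus a change of time variable.

At a saddle $z$, the map $D\Psi(z)$ multiplies the nondegenerate Hessian of a local primitive of $\eta$ by $\rho$. Taking determinants gives $\det D\Psi(z)=\rho$, that is, $\mu(z)=1$. ∎

### Passing a saddle

Let $\delta(x)$ be the distance from $x$ to $\{x_0,\dots,x_d\}$.

**Lemma 2.** *On each $J_i$,*
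$$\hat f(x)=-a_i\log(x-x_{i-1})-a_i'\log(x_i-x)+\psi(x).$$
*Each coefficient is a positive multiple of the value of $f$ at the saddle on the corresponding side, or is zero if that side has no saddle. For $x,x'\in J_i$ with $\delta(x),\delta(x')\ge\sigma>0$,*
$$|\psi'(x)|\le C\|f\|\sigma^{-1/2},\qquad|\psi'(x)-\psi'(x')|\le C\|f\|\sigma^{-3/2}|x-x'|^\alpha.\tag{3}$$
*If $f\in\mathcal C_0$, then $\int_{\gamma_x}|f|\,dt\le C\|f\|$, and the limits of $\hat f$ at the ends of $J_i$ are the absolutely convergent integrals of $f$ along the sides.*

*Proof.* Near a saddle, the Morse lemma gives coordinates $(u,v)\in[-1,1]^2$, on a square disjoint from $\bar I$, in which $\eta$ is a constant multiple of $d(uv)$ and
$$X=\kappa(u,v)\,(u\partial_u-v\partial_v),\qquad\kappa>0.$$
Up to reflections, an arc close to a side through this saddle crosses the square from $(s,1)$ to $(1,s)$, where $s$ is proportional to $\delta(x)$. The rest of the arc varies smoothly up to $s=0$, so it contributes a function of $C^{1+\alpha}$ norm at most $C\|f\|$. Away from such sides, the same holds for the whole arc.

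With $h=f/\kappa$, the crossing contributes
$$\xi(s)=\int_{\sqrt s}^1\big[h(u,s/u)+h(s/u,u)\big]\frac{du}u .$$
The constant $h(0,0)$ contributes $-h(0,0)\log s$. Subtracting it, assume $h(0,0)=0$. Since $s/u\le u$, the integrand is now bounded by $C\|f\|$, also with $|h|$ in place of $h$. Dominated convergence gives the last assertion of the lemma.

Next,
$$\xi'(s)=\int_{\sqrt s}^1\big[\partial_2h(u,s/u)+\partial_1h(s/u,u)\big]\frac{du}{u^2}-\frac{h(\sqrt s,\sqrt s)}s ,$$
so $|\xi'(s)|\le C\|f\|s^{-1/2}$. Between two values $s,s'\ge\sigma$, the integrand changes by at most $C\|f\||s-s'|^\alpha u^{-2-\alpha}$. The changes in the lower limit and in the last term each contribute at most $C\|f\|\sigma^{-3/2}|s-s'|$. This proves (3). ∎

## 3. Observables vanishing at the saddles

Let $H=H^1(S;\mathbb R)$. For $w\in H$, let $\hat w(x)$ be the value of $w$ on the loop obtained by closing $\gamma_x$ along $I$. The function $\hat w$ is constant on each $J_i$. Since $\Psi I\subset I$, we have $R\hat w=\widehat{\Psi^*w}$.

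Represent $w$, linearly in $w$, by a smooth closed form $\theta_w$ vanishing near $\Sigma\cup\bar I$. Then $f_w=\theta_w(X)$ vanishes near $\Sigma$, and $\widehat{f_w}=\hat w$.

**Lemma 3.** *The map $w\mapsto\hat w$ is injective.*

*Proof.* The map $(x,t)\mapsto\phi_tx$ is a local diffeomorphism from $I\times\mathbb R$ onto $S\setminus\Sigma$. The pullback of $\theta_w$ has the primitive $\int_0^tf_w(\phi_sx)\,ds$. If $\hat w=0$, this primitive descends to $S\setminus\Sigma$. Then $w$ vanishes on all loops avoiding $\Sigma$, so $w=0$. ∎

From now on we identify $w$ with $\hat w$, so that $R|_H=\Psi^*$. Let $H=H^+\oplus H^-$ be the splitting into the expanding and contracting subspaces. Since $\Psi^*$ is hyperbolic and preserves the intersection form, $\dim H^+=g$.

**Lemma 4.** *For $f\in\mathcal C_0$, we have $\int_I\hat f'=0$. There is a bounded linear map $w:\mathcal C_0\to H$ such that*
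$$\|\hat f-w(f)\|_\infty\le C\|\hat f'\|_1 .$$

*Proof.* Define a cellular 1-cochain $\beta$ by assigning $\int f\,dt$ to each separatrix edge and $0$ to each edge in $\bar I$. Orient all strips by their coordinates $(x,t)$; these orientations agree on $S$.

By Lemma 2, the coboundary $\partial^*\beta$ has the value
$$\hat f(x_i-)-\hat f(x_{i-1}+)=\int_{J_i}\hat f'$$
on the $i$-th strip. The sum of all the strips is a cycle, so $\int_I\hat f'=0$.

Fix a linear projection $\pi$ of the finite-dimensional space of 1-cochains onto $\ker\partial^*$. Since $\partial^*$ is injective on $\ker\pi$,
$$|\beta-\pi\beta|\le C|\partial^*\beta|\le C\|\hat f'\|_1 .$$
Let $w(f)$ be the class of $\pi\beta$. Evaluate both cochains on the left side of the $i$-th strip, closed along $\bar I$. Then $\beta$ gives $\hat f(x_{i-1}+)$, while $\pi\beta$ gives the value of $w(f)$ on $J_i$. Finally, $\hat f$ varies by at most $\|\hat f'\|_1$ on $J_i$. ∎

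**Lemma 5.** *For $f\in\mathcal C_0$, we have $\|(R^k\hat f)'\|_1\le C\lambda^k\|f\|$.*

*Proof.* Consider first a nonzero function $\chi$ of mean zero that is constant on each $J_i$. It takes both signs, so (1) gives $|P\chi|<P|\chi|$. These functions span a finite-dimensional $P$-invariant space. By compactness, $\|P\chi\|_1\le\lambda_0\|\chi\|_1$ for a uniform $\lambda_0<1$.

Now let $\psi_m$ be the function obtained by averaging $\hat f'$ over each $m$-cell, and put $\sigma=\rho^{\alpha m/2}\ge\rho^m$. Cells that meet $\{\delta<\sigma\}$ lie in $\{\delta<2\sigma\}$. On them we use $|\hat f'|\le C\|f\|\delta^{-1/2}$, and on the other cells we use the second bound in (3). This gives
$$\|\hat f'-\psi_m\|_1\le C\|f\|\big(\sigma^{1/2}+\sigma^{-3/2}\rho^{\alpha m}\big)\le C\|f\|\rho^{\alpha m/4}.$$
The function $P^m\psi_m$ is constant on each $J_i$, and it has mean zero by Lemma 4. Hence, for $k\ge m$,
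$$\|(R^k\hat f)'\|_1=\|P^k\hat f'\|_1\le C\|f\|\big(\rho^{\alpha m/4}+\lambda_0^{k-m}\big).$$
Take $m=\lfloor k/2\rfloor$. ∎

**Proposition 6.** *There is a bounded linear map $D_0:\mathcal C_0\to H^+$ such that*
$$\|R^k(\hat f-D_0f)\|_\infty\le C\lambda^k\|f\|.\tag{4}$$

*Proof.* Put $w_k=w(L^kf)$. Lemmas 1, 4 and 5 give $\|R^k\hat f-w_k\|_\infty\le C\lambda^k\|f\|$. Since $R$ is bounded in the supremum norm, the vectors $e_k=w_{k+1}-Rw_k$ satisfy $|e_k|\le C\lambda^k\|f\|$.

Use superscripts $\pm$ for components in $H^\pm$, and define
$$D_0f=w_0^++\sum_{j\ge0}R^{-j-1}e_j^+ .$$
Then
$$w_k-R^kD_0f=R^kw_0^-+\sum_{j<k}R^{k-1-j}e_j^--\sum_{j\ge k}R^{k-1-j}e_j^+ .$$
Positive powers of $R$ on $H^-$ and negative powers on $H^+$ decay exponentially. So all three terms are exponentially small in $k$. ∎

Every nonzero vector of $H^+$ has an unbounded forward $R$-orbit. Therefore $D_0f$ is the *only* $w\in H^+$ for which the sequence $R^k(\hat f-w)$ is bounded. It follows that
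$$D_0L=RD_0,\qquad D_0f_w=w\quad(w\in H^+).\tag{5}$$
It also follows that $D_0f=0$ whenever the integrals of $f$ over orbit arcs are uniformly bounded, since the values of $R^k\hat f$ are such integrals.

## 4. The space $K$

The map $R-1$ is invertible on $H^+$. By Lemma 1 we may define, for every $f\in C^{1+\alpha}(S)$,
$$\boxed{\,Df=(R-1)^{-1}D_0(Lf-f),\qquad K=\ker D.\,}$$
The map $D$ is bounded. By (5), it extends $D_0$ and satisfies $Df_w=w$ for $w\in H^+$. Hence $K$ is closed, and $\{f_w:w\in H^+\}$ is a $g$-dimensional complement of the required kind.

For any $f$ and $t$, the function $f\circ\phi_t-f$ lies in $\mathcal C_0$, and its orbit integrals are bounded by $2|t|\,\|f\|_\infty$. It therefore lies in $K$. Thus $K$ is $\phi_t$-invariant.

For the rest of the proof, fix $f\in K$ and write $\varphi_k=R^k\hat f$. The key identity is
$$\varphi_k-\hat f=\sum_{j<k}R^j\,\widehat{(Lf-f)}.\tag{6}$$
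Since $D_0(Lf-f)=0$, Proposition 6 and Lemma 5 show that the terms decay exponentially, both in supremum norm and in variation. Consequently:

> The functions $\varphi_k-\hat f$ converge uniformly to a bounded function that is continuous on each $J_i$, and $\sup_k\|\varphi_k'-\hat f'\|_1<\infty$.

We need one more formula. Applying powers of $\Psi$ to the definition of $E$ shows that $\rho^kE^kx$ is the last visit of the orbit of $x$ to $\rho^kI$, at or before $x$. Let $U_k(x)$ be the integral of $f$ from that visit to $x$. Splitting this arc at the points $\rho^lE^lx$ and using Lemma 1, we get
$$U_k=\sum_{l<k}b_l\circ E^l,\qquad b_l\big(T^j(\rho x)\big)=\sum_{n<j}\varphi_l\big(T^n(\rho x)\big)\quad(x\in J_i,\ 0\le j<q_i).\tag{7}$$

## 5. Reducibility

Suppose that $f\in K\cap\mathcal C_0$. Then $D_0f=0$, so (4) and (7) give $|U_k|\le C$ for all $k$.

An orbit arc from $x\in I$ to $x'\in I$ misses $\rho^kI$ for large $k$. The integral of $f$ over it is then $U_k(x')-U_k(x)$. Incomplete return arcs contribute a bounded amount, by Lemma 2. So the integrals $\int_0^tf(\phi_sp)\,ds$ are uniformly bounded for $p$ off the separatrices, and by continuity for all $p$.

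The function
$$G(p)=\sup_{t\in\mathbb R}\int_0^tf(\phi_sp)\,ds$$
is thus bounded and lower semicontinuous, and it satisfies
$$G(p)=G(\phi_tp)+\int_0^tf(\phi_sp)\,ds.\tag{8}$$
By Baire's theorem, $G$ has a point of continuity. For $\varepsilon>0$, the set of points where the oscillation of $G$ is at least $\varepsilon$ is therefore a proper closed subset of $S$. It is invariant by (8), so by minimality it lies in $\Sigma$. Hence $G$ is continuous on $S\setminus\Sigma$.

Near a saddle, use the coordinates of Lemma 2. On the cone $|v|\le u$, $u>0$, equation (8) gives
$$G(u,v)=G(1,uv)+\int_u^1h(t,uv/t)\,\frac{dt}t .$$
The integrand is bounded, because $h(0,0)=0$ and $|uv/t|\le t$. So $G$ has a limit at the origin within this cone. The same holds in the other three cones cut out by the diagonals. Adjacent cones share a half-diagonal, so the four limits agree.

Redefine $G$ at each saddle to be this limit. Then $G$ is continuous on $S$, and (8) still holds because $f|_\Sigma=0$. By (8), the map $(p,y)\mapsto(p,y+G(p))$ conjugates $\Phi^f$ to $\Phi^0$. This proves part 1.

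## 6. Ergodicity

Suppose that $f\in K$ and $f(z)\ne0$ at some saddle $z$. Replacing $f$ by $-f$, assume $f(z)>0$. Write $S_n\psi=\sum_{j<n}\psi\circ T^j$.

**Lemma 7.** *For every nonempty open interval $W\subset I$ there are $n\ge1$ and $a_0$ with the following property. For all $a>a_0$ and $\varepsilon>0$, there is a nonempty open interval $V\subset W$ which $T^n$ translates into $W$, and on which $|S_n\varphi_k-a|<\varepsilon$ for all large $k$.*

*Proof.* By minimality, some $p\in W$ lies on an incoming separatrix of $z$. Orbits starting just to the right of $p$ pass $z$ and then follow an outgoing separatrix, which also meets $W$. So there are $n\ge1$ and an interval $V_0=(p,p+\sigma)\subset W$ which $T^n$ translates into $W$ along these arcs.

The function $S_n\hat f$ is continuous on $V_0$. By the computation in Lemma 2, it tends to $+\infty$ at $p$. By (6), the functions $S_n\varphi_k$ converge uniformly on $V_0$ to a function with the same two properties. This limit takes every sufficiently large value $a$. Let $V$ be a small interval around a point where it equals $a$. ∎

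Write $\operatorname{osc}(\psi,Q)=\sup_Q\psi-\inf_Q\psi$, which may be infinite.

**Lemma 8.** *For every $\varepsilon\in(0,1)$ there is $N$ such that the set*
$$Y=\{x\in I:\ \operatorname{osc}(U_k,Q_{k+N}(x))<\varepsilon\text{ for infinitely many }k\}$$
*has measure greater than $1-\varepsilon$.*

*Proof.* On each 1-cell, $b_l$ is a sum of boundedly many translates of restrictions of $\varphi_l$ to 1-cells. Recall that $|\hat f'|\le C/\delta$ and $\|\varphi_l'-\hat f'\|_1\le C$.

Let $m\ge1$. The $m$-cells that share an endpoint with a 1-cell have total length at most $C\rho^m$. All other $m$-cells are at distance at least $c\rho^m$ from these endpoints. The oscillations of $b_l$ on those other cells therefore sum to at most $Cm$. Hence, uniformly in $l$,
$$\int_I\min\{1,\operatorname{osc}(b_l,Q_m(x))\}\,dx\le Cm\rho^m .$$
The map $E^l$ sends $Q_{k+N}(x)$ onto $Q_{k+N-l}(E^lx)$. So (7) and (2) give, for every $k$,
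$$\int_I\min\{1,\operatorname{osc}(U_k,Q_{k+N}(x))\}\,dx\le C\sum_{m>N}m\rho^m .$$
Choose $N$ so that the right side is less than $\varepsilon^2$. By Fatou's lemma and Markov's inequality, the lower limit in $k$ of the integrand is less than $\varepsilon$ on a set of measure greater than $1-\varepsilon$. ∎

Now let $F$ be a bounded measurable function on $I\times\mathbb R$ with
$$F(Tx,y+\hat f(x))=F(x,y)\quad\text{almost everywhere.}$$
We must show that $F$ is constant. Convolution in $y$ preserves this equation. Using an approximate identity and rescaling, we may assume that $F$ is 1-Lipschitz in $y$, and that for almost every $x$ the equation holds for all $y$.

Almost every $x$ is a Lebesgue point of $F(\cdot,y)$ for all rational $y$, and hence for all $y$. Call such a point *regular*.

**Step 1: $F$ does not depend on $y$.** Fix $\varepsilon$, take $N$ and $Y$ from Lemma 8, and let $x\in Y$ be regular. There are finitely many $N$-cells. So we can let $k\to\infty$ along a sequence for which
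$$\operatorname{osc}(U_k,Q_{k+N}(x))<\varepsilon$$
and the $N$-cell $W=E^kQ_{k+N}(x)$ does not depend on $k$. Let $\iota_k:W\to Q_{k+N}(x)$ be the affine inverse of $E^k$. Apply Lemma 7 to $W$, fix $a>a_0$, and take the corresponding interval $V$.

For $\zeta\in V$, the four points
$$\iota_k\zeta,\qquad\rho^k\zeta,\qquad\rho^kT^n\zeta,\qquad\iota_kT^n\zeta$$
lie on one orbit. The signed integral of $f$ from the first to the last is
$$-U_k(\iota_k\zeta)+S_n\varphi_k(\zeta)+U_k(\iota_kT^n\zeta).$$
For large $k$ this is within $2\varepsilon$ of $a$. By invariance and the Lipschitz bound,
$$|F(\iota_k\zeta,y)-F(\iota_kT^n\zeta,y+a)|\le2\varepsilon$$
for all $y$ and almost every $\zeta\in V$.

Average over $\zeta\in V$ and let $k\to\infty$. The intervals $\iota_kV$ and $\iota_kT^nV$ occupy a fixed proportion of $Q_{k+N}(x)$, which shrinks to the regular point $x$. Therefore
$$|F(x,y)-F(x,y+a)|\le2\varepsilon\qquad\text{for all }y\text{ and all }a>a_0 .$$
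Comparing two arbitrary values of $y$ with a common, much larger one, we see that $F(x,\cdot)$ has oscillation at most $4\varepsilon$. This holds on a set of $x$ of measure greater than $1-\varepsilon$. Since $\varepsilon$ is arbitrary, $F(x,y)=F(x)$ almost everywhere.

**Step 2: $F$ is constant.** Now $F$ is $T$-invariant, so $F(x')=F(\rho^mE^mx')$ for almost every $x'$. Fix a Lebesgue point $x$. The mean of $|F-F(x)|$ over an $m$-cell then depends only on $m$ and on the *type* of the cell, that is, on its image $J_i$ under $E^m$.

By (1), the cell $Q_k(x)$ contains $(k+1)$-cells of every type, each of length at least $c|Q_k(x)|$. Hence
$$\int_I|F-F(x)|\le\frac C{|Q_k(x)|}\int_{Q_k(x)}|F-F(x)|\longrightarrow0 .$$
So $F$ is constant. This proves part 2 and completes the proof of the Theorem. ∎

**Remark (maps that are not smooth at the saddles).** Suppose $\Psi$ is a homeomorphism that is a diffeomorphism only off $\Sigma$, as pseudo-Anosov maps usually are. It can be replaced by a smooth map as follows.

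Pass to a power fixing all saddles and separatrices. In Morse coordinates near a saddle, $\Psi$ multiplies $uv$ by $\rho$. It is therefore the member $t=1$ of a family
$$\Psi_t(u,v)=\sqrt\rho\,\big(e^{t\tau(u,v)}u,\ e^{-t\tau(u,v)}v\big),\qquad0\le t\le1,$$
with $\tau$ smooth off the origin. On each leaf, in the coordinate $\log|u|$ or $-\log|v|$, the map $\Psi_t$ is a convex combination of two maps with positive derivative. So the $\Psi_t$ are embeddings, and they are continuous at the origin uniformly in $t$.

The velocity field of this isotopy is tangent to the leaves. Cut it off outside a small neighbourhood of the saddle and integrate from $t=1$ to $t=0$. This deforms $\Psi$ into a map equal to the linear map $\Psi_0$ near the saddle, without changing $\Psi^*\eta$ or the action on homology.
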